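\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\q}[1]{\underline{#1}}
\newcommand{\qif}{\textbf{\underline{if}}}
\newcommand{\qthen}{\textbf{\underline{then}}}
\newcommand{\cmt}[1]{\textbf{C: }\textsl{#1}}
\newenvironment{code}{\begin{tabbing}
\hspace{1.5em}\=\hspace{1.5em}\=\hspace{1.5em}\=\hspace{1.5em}\=\kill}{\end{tabbing}}

\begin{document}

\title{Quantum Search with the Square Root\\ of the Reversibility Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum random access machine with $k$ work registers can evaluate an
irreversible $T$-step subroutine coherently in $O(rT)$ steps, where $r$ is
least with $\binom{k-1+r}{r}\ge T$. Grover's algorithm then searches $N$
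inputs in $O(rT\sqrt N)$ steps. It is shown that $O(T\sqrt{rN})$ steps suffice
with the same work registers. For black-box subroutines on sufficiently long
registers, the better of this method and classical search is optimal, even if
arbitrary measurements and unlimited classical memory are allowed. Coherent
evaluation, in contrast, requires the full factor $r$.
\end{abstract}

\section{Introduction}

Many quantum algorithms spend most of their time running a classical
subroutine on inputs in superposition. In Knill's conventions for programming
a quantum random access machine (QRAM)~\cite{knill96}, this is expressed by a
meta-operation which turns a classical function $f$ into a reversible
subroutine $f^{\mathrm R}$ with the effect $\ket{i}\to\ket{i}\ket{f(i)}$.
Knill recommends the meta-operation for situations where efficiency is
secondary, and leaves its systematic implementation open. When qubits are
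scarce, one would like to know how much it costs and whether an algorithm has
to pay that cost.

The usual implementations come from pebble games. Bennett's
game~\cite{bennett89}, analyzed in~\cite{knill95}, needs about $\log_2T$
copies of the workspace for a subroutine with $T$ steps. Gidney~\cite{gidney19}
observed that a QRAM can do with a constant number. It frees a register by
measuring it in the Hadamard basis and removes the resulting phase later.
Kornerup, Sadun and Soloveichik~\cite{kss} determined the cost of this
``spooky'' pebble game on a line up to a constant factor. With $k$ work
registers in addition to the output, their method takes $O(rT)$ steps, where
\begin{equation}\label{eq:r}
 r=r(T,k)=\min\left\{\rho\ge1:\binom{k-1+\rho}{\rho}\ge T\right\}.
\end{equation}
Used in Grover's algorithm~\cite{grover}, it searches $N$ inputs in
$O(rT\sqrt N)$ steps. This appears to be the best bound known for general
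subroutines and large $N$, and each of its two ingredients is optimal in its
own setting. Mixing calls to $f^{\mathrm R}$ with classical evaluations of $f$
does not improve it~\cite{rosmanis}. Other work reduces the depth of the
pebbling~\cite{krv}, or saves part of the uncomputation when the subroutine
has special structure~\cite{brianski,jeon}.

This report shows that the combination is nevertheless not optimal. Search
can be done in $O(T\sqrt{rN})$ steps. For large $N$ the orders of the two
costs compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Work registers & Grover with \cite{kss} & This report\\ \hline
$2$ & $\sqrt N\,T^2$ & $\sqrt N\,T^{3/2}$\\
fixed $k$ & $\sqrt N\,T^{1+1/(k-1)}$ & $\sqrt N\,T^{1+1/(2k-2)}$\\
$\Theta(\log T)$ & $\sqrt N\,T\log T$ & $\sqrt N\,T\sqrt{\log T}$
\end{tabular}
\end{center}
The algorithm runs the subroutine forward $r$ times for every time that it
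cleans up. After each forward run the rejected candidate is measured, so that
its unwanted phase can be computed classically. The accepted candidates stay
in superposition, marked with the number of the run. They all share one
register, and a single cleanup removes the phases of all $r$ runs.

Two lower bounds complete the picture for subroutines whose steps are given
as a black box. The new search bound is optimal up to a constant factor, and
$f^{\mathrm R}$ requires $\Omega(rT)$ steps. Neither bound assumes that the
machine follows a pebbling strategy or limits its classical memory.
Unrestricted quantum time--space tradeoffs for problems with short outputs
have been obtained only recently, for other problems; see for
example~\cite{hao,gao}. The difficulties caused by chains of function values
and by intermediate measurements are discussed in~\cite{ding}.

\section{Searching with an Irreversible Subroutine}

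\subsection{Counting Qubits and Calls}

Let $N\ge2$ be a power of two and let $T\ge2$. The classical subroutine has a
read-only input $i\in\{0,\dots,N-1\}$ and $n$ bits of workspace. It is
specified by a \emph{step function} $F$ and computes
\[
 x_0(i)=0^n,\qquad x_t(i)=F(i,t,x_{t-1}(i))\in\{0,1\}^n\quad(1\le t\le T).
\]
Its output $f(i)$ is the first bit of $x_T(i)$. An input with $f(i)=1$ is a
\emph{solution}. A \emph{call} is an application of
\[
 \ket{i,t,x,y}\to\ket{i,t,x,y\oplus F(i,t,x)}
\]
to quantum or to classical registers. Both kinds of call are counted, and the
counts are worst case. A \emph{work register} has $n$ qubits. The QRAM may
measure at any time and has unlimited classical memory. Throughout, $k\ge2$
and $r$ is given by~(\ref{eq:r}), so that $r\le T-1$.

\begin{theorem}\label{thm:upper}
For $0<p_0\le1$ there is a QRAM algorithm with $kn+O(\log NT)$ qubits and
\[
 O\left(T\min\left\{1/p_0,\sqrt{r/p_0}\right\}\right)
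\]
calls which finds a solution with probability at least $2/3$ whenever the
fraction of solutions is at least $p_0$.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that the following holds for every
QRAM algorithm with $M$ qubits, where
\begin{equation}\label{eq:M}
 M\le(k+1)\left(n-C\log^2 NT\right).
\end{equation}
\begin{itemize}
\item[(a)] If it finds the solution with probability at least $2/3$ for every
$F$ with exactly one solution, then it makes $\Omega(T\min\{N,\sqrt{rN}\})$
calls.
\item[(b)] If $N\ge CT^4$ and it implements $\ket i\to\ket{i,f(i)}$ with
squared fidelity at least $1-10^{-4}$ for every $F$ and every pure input
state, then it makes at least $rT/64$ calls.
\end{itemize}
\end{theorem}

All implied constants are absolute. If $n$ exceeds a suitable multiple of
$k\log^2NT$, both theorems apply to a machine with $\lfloor(k+\frac12)n\rfloor$
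qubits. On such a machine the cost of search is
$\Theta(T\min\{N,\sqrt{rN}\})$.

The pseudocode below follows~\cite{knill96}. Quantum registers and quantum
conditionals are underlined, $a\leftarrow\q a$ is a measurement, and comments
begin with~\textbf{C}.

\subsection{Measuring Out a Work Register}

Consider a state $\sum_j\alpha_j\ket j\ket{x(j)}$. If the second register is
measured in the Hadamard basis, the outcome $v$ is uniformly distributed and
the remaining state is $\sum_j(-1)^{v\cdot x(j)}\alpha_j\ket j$. The register
can then be reset. We call this \emph{measuring out}; it is the ghosting
operation of~\cite{gidney19}. Since the distribution of $v$ does not depend on
the state, $v$ can be treated as a sequence of coin flips.

For a table $v=(v_1,\dots,v_T)$ of $n$-bit strings, put
\[
 D_v(i)=(-1)^{v_1\cdot x_1(i)+\dots+v_T\cdot x_T(i)},
\]
and let $D_v$ also denote the corresponding diagonal operator. The subroutine
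$v\leftarrow\textsc{Forward}(\q b,\q e)$ computes $x_1(b),\dots,x_T(b)$,
measuring out each value once its successor is present. It adds the first bit
of $x_T(b)$ to the qubit $\q e$, measures out $x_T(b)$ and returns the table
of outcomes. It uses two work registers and $T$ calls, and its effect is
\[
 \ket{b,e}\to D_v(b)\ket{b,e\oplus f(b)}.
\]

\subsection{Repairing Several Phases at Once}

To remove $D_v$, the values $x_t$ are recomputed in decreasing order of $t$.
We use Griewank's binomial schedule~\cite{griewank}, as in the pebbling
of~\cite{kss}. The only change is that a quantum register selects the table to
be applied.

\begin{lemma}\label{lem:repair}
Given classical tables $v^{(0)},\dots,v^{(m)}$, the operation
$\ket{s,i}\to D_{v^{(s)}}(i)\ket{s,i}$, $0\le s\le m$, can be applied exactly
with $k$ work registers and at most $(r+2)T$ calls.
\end{lemma}

\begin{proof}
Let $\q c$ and $\q a$ hold $s$ and $i$. Put
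$A(\kappa,\rho)=\binom{\kappa-1+\rho}{\rho}-1$. Then $A(1,\rho)=A(\kappa,0)=0$
and $A(\kappa,\rho)=A(\kappa,\rho-1)+1+A(\kappa-1,\rho)$. A classical table $v$
starts at zero. Whenever $x_t$ is measured out, the outcome is added to $v_t$
modulo two.

The operation $\textsc{Fix}(t)$ requires $x_{t-1}$ and one free work register.
It computes $x_t$, applies the phase $(-1)^{(v^{(s)}_t\oplus v_t)\cdot x_t}$
conditional on $\q c=s$ for each $s$, and uncomputes $x_t$. This takes two
calls. Any empty register can serve as $x_0$.

\begin{code}
$\textsc{Visit}(t_0,t_1,\kappa,\rho)$\\
\textbf{Input:} $x_{t_0}$ is available, $\kappa$ work registers are free, and\\
\> $0\le t_1-t_0\le A(\kappa,\rho)$.\\
\textbf{Output:} $\textsc{Fix}(t_1+1),\dots,\textsc{Fix}(t_0+2)$ are applied in this order.\\
\> \textbf{if} $t_1=t_0$ \textbf{then return}\\
\> \> \cmt{From here on $\kappa\ge2$ and $\rho\ge1$.}\\
\> $t\leftarrow\min\{t_1,\ t_0+1+A(\kappa,\rho-1)\}$\\
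\> Compute $x_{t_0+1},\dots,x_t$ in two free registers, measuring out all but $x_t$.\\
\> $\textsc{Visit}(t,t_1,\kappa-1,\rho)$\\
\> $\textsc{Fix}(t+1)$\\
\> Measure out $x_t$.\\
\> $\textsc{Visit}(t_0,t-1,\kappa,\rho-1)$
\end{code}

The recurrence for $A$ shows that both recursive invocations have valid
inputs. By induction, each step is computed at most $\rho$ times outside
\textsc{Fix}, and $x_t$ is never measured out after $\textsc{Fix}(t)$. Let
$\textsc{Repair}$ consist of $\textsc{Visit}(0,T-1,k,r)$ followed by
$\textsc{Fix}(1)$. It cancels every phase created by its own measurements,
applies the desired phase, and makes at most $r(T-1)+2T$ calls.
\end{proof}

One \textsc{Forward} followed by one \textsc{Repair} is the known
implementation of $f^{\mathrm R}$. Note that the number of calls in
Lemma~\ref{lem:repair} does not depend on $m$.

\subsection{Searching with Postponed Repairs}

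It is known that $m$ machines can search in $O(\sqrt{N/m})$ parallel
rounds~\cite{zalka}. The following subroutine has the same number of rounds,
which we call \emph{sweeps}. A sweep makes $m$ forward runs one after the
other and needs only one repair.\footnote{Deferring and merging phase
corrections is also used in circuit optimization, for example
in~\cite{gidney25}. The difficulty in search is that the reflection about the
initial state does not commute with the phases.}

Let $p>0$ be the fraction of solutions. Write the uniform superposition of all
inputs as $u=u_0+\sqrt p\,u_1$, where $u_1$ is the normalized uniform
superposition of the solutions and $u_0$ is supported on the other inputs. A
register $\q c$ with values $0,\dots,m$ accompanies an input register $\q a$.
The value $0$ means that nothing has been found and that $\q a$ is in state
$u$. The value $s\ge1$ means that $\q a$ holds a solution assigned to the
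$s$'th run of the sweep.

Two elementary unitary operations are needed. $\textsc{Exchange}_s(\q c,\q a)$
interchanges $\ket{0,u}$ and $\ket{s,u}$ and fixes their orthogonal
complement. It is a transposition of basis states conjugated by Hadamard
gates. $\textsc{Cycle}_s(\q c,\q e)$ is the permutation
$\ket{s,1}\to\ket{s,0}\to\ket{0,0}\to\ket{s,1}$.

\begin{code}
$\textsc{Search}(m,R)$\\
\textbf{Input:} The number $m$ of runs in a sweep and the number $R$ of sweeps.\\
\textbf{Output:} A solution, or \textsl{failure}.\\
\> $\q c\leftarrow0$;\ \ $\q a\leftarrow u$;\ \ $v^{(0)}\leftarrow0$\\
\> \textbf{for} $j=1$ \textbf{to} $R$\\
\> \> \textbf{for} $s=1$ \textbf{to} $m$\\
1\> \> \> $\textsc{Exchange}_s(\q c,\q a)$\\
2\> \> \> Measure whether $\q c=0$. If so, \textbf{return} \textsl{failure}.\\
\> \> \> \> \cmt{The nonzero values of $\q c$ are not distinguished.}\\
3\> \> \> $\q b\leftarrow u$;\ \ $\q e\leftarrow0$;\ \ \qif\ $\q c=s$ \qthen\ $\textsc{Swap}(\q a,\q b)$\\
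4\> \> \> $v^{(s)}\leftarrow\textsc{Forward}(\q b,\q e)$\\
5\> \> \> \qif\ $\q c=s$ and $\q e=1$ \qthen\ $\textsc{Swap}(\q a,\q b)$\\
\> \> \> \> \cmt{An accepted candidate is kept, and $u$ takes its place.}\\
6\> \> \> $\textsc{Cycle}_s(\q c,\q e)$\\
7\> \> \> $b\leftarrow\q b$;\ \ $e\leftarrow\q e$\\
8\> \> \> Compute $f(b)$ and $D_{v^{(s)}}(b)$ classically.\\
\> \> \> \textbf{if} $f(b)=1$ \textbf{then return} $b$\\
9\> \> \> \qif\ $\q c=s$ \qthen\ apply the sign $D_{v^{(s)}}(b)$\\
\> \> $\textsc{Repair}(\q c,\q a,v^{(0)},\dots,v^{(m)})$\\
\> $c\leftarrow\q c$;\ \ $a\leftarrow\q a$\\
\> \textbf{if} $c\ne0$ \textbf{then return} $a$ \textbf{else return} \textsl{failure}
\end{code}

\begin{lemma}\label{lem:search}
$\textsc{Search}(m,R)$ makes at most $R(2m+r+2)T$ calls. If $mpR^2\le1/2$, it
returns a solution with probability at least $mpR^2/4$.
\end{lemma}

\begin{proof}
Lines 4 and 8 take $T$ calls each, which gives the count. We follow the
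unnormalized state along a sequence of outcomes for which the subroutine has
not yet returned. Apart from a factor $\pm N^{-1/2}$ for each completed run,
the state of $\q c,\q a$ before run $s$ will be shown to have the form
\[
 \alpha\ket{0,u}+\sum_{1\le s'<s}\beta_{s'}\ket{s',D_{v^{(s')}}u_1}
 +\sum_{s'\ge s}\beta_{s'}\ket{s',u_1},
\]
with coefficients that do not depend on the outcomes. Initially $\alpha=1$ and
all $\beta_{s'}=0$. Let $\Xi$ be the sum of the terms with $s'\ne s$ in the two
sums, and put
\begin{equation}\label{eq:update}
 \alpha'=\alpha-\sqrt p\,\beta_s,\qquad \beta_s'=\beta_s+\sqrt p\,\alpha'.
\end{equation}
Since $\ip{u}{u_1}=\sqrt p$, line 1 maps $\ket{s,u_1}$ to
$\ket{s,u_1}-\sqrt p\ket{s,u}+\sqrt p\ket{0,u}$. The state after line 2 is
therefore
\[
 \alpha'\ket{s,u}+\beta_s\ket{s,u_1}+\Xi
 =\alpha'\ket{s,u_0}+\beta_s'\ket{s,u_1}+\Xi .
\]
Write $D=D_{v^{(s)}}$ and
$\Xi'=\Xi\otimes(\ket{Du_0,0}+\sqrt p\ket{Du_1,1})$. After line 4 the state of
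$\q c,\q a,\q b,\q e$ is
\[
 \alpha'\ket{s,u,Du_0,0}+\beta_s'\ket{s,u,Du_1,1}+\Xi',
\]
and after line 6 it is
\[
 \alpha'\ket{0,u,Du_0,0}+\beta_s'\ket{s,Du_1,u,0}+\Xi'.
\]
If line 7 yields a $b$ which is not a solution, then $e=0$ and the remaining
state is
\[
 N^{-1/2}\big(D(b)\,\alpha'\ket{0,u}+\beta_s'\ket{s,Du_1}+D(b)\,\Xi\big).
\]
Line 9 makes $D(b)$ a global sign. Thus the asserted form is preserved, with
$\alpha,\beta_s$ replaced by $\alpha',\beta_s'$. At the end of a sweep,
\textsc{Repair} removes all the operators $D_{v^{(s')}}$.

We claim that $3/4\le\alpha\le1$ at all times. While this holds, each
update~(\ref{eq:update}) adds between $\frac34\sqrt p$ and $\sqrt p$ to
$\beta_s$. An update in sweep $j$ therefore decreases $\alpha$ by an amount
between $0$ and $(j-1)p$. The total decrease is at most $mpR^2/2\le1/4$, so
the claim follows by induction. At the end, $\beta_s\ge\frac34R\sqrt p$ for all
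$s$.

There are $((1-p)N)^{mR}$ sequences of outcomes $b$ without a solution. The
probability of reaching the last line with $c\ne0$ is consequently
\[
 (1-p)^{mR}\sum_s\beta_s^2\ \ge\ (1-mpR)\,\tfrac9{16}\,mpR^2\ \ge\ mpR^2/4 .
\]
In that event $a$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $rp_0>1/2$, test $O(1/p_0)$ random inputs classically. This meets the bound
because $1/p_0\le\sqrt{2r/p_0}$. Otherwise test $2r$ random inputs
classically, and run $\textsc{Search}(r,R)$ for all $R=1,2,4,\dots$ with
$rp_0R^2\le1/2$. The number of calls is
$O(rT/\sqrt{rp_0})=O(T\sqrt{r/p_0})$, and in this case $\sqrt{r/p_0}\le1/p_0$.
If $rp>1/2$, the classical tests succeed with probability at least $1/2$. If
not, one of the values of $R$ satisfies $1/8<rpR^2\le1/2$, and the
corresponding search succeeds with probability at least $1/32$. A constant
number of repetitions raises this to $2/3$. Apart from the work registers,
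$O(\log NT)$ qubits are used.
\end{proof}

The saving is not paid for with other gates. The algorithm uses Hadamard and
classical reversible gates, and all tables are stored classically. The
conditional phases in one \textsc{Repair} take $O(rT(n+\log r))$ gates if the
values of $\q c$ are tested one at a time. Thus, if a call is implemented by a
circuit with $\Gamma\ge n+\log NT$ gates, the gate count is $O(\Gamma)$ times
the bound of Theorem~\ref{thm:upper}. The ancillas of that circuit are needed
once, since calls are made one at a time. The tables occupy $O(rTn)$ classical
bits, compared with $O(Tn)$ for the implementation of $f^{\mathrm R}$.

\section{Lower Bounds}

The proof of Theorem~\ref{thm:lower} expands a computation into paths which
record the steps of the subroutine that have been called. Short paths which
reach the last step are shown to have negligible overlap with any vector that
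is independent of the intermediate values. This gives part (b). Part (a) then
follows from an inequality for trigonometric polynomials.

Assume~(\ref{eq:M}) with $C$ sufficiently large. In particular
$n\ge C\log^2NT$. The algorithm may be taken to make exactly $q$ calls with
$1\le q\le NT$, since for larger $q$ there is nothing to prove. Put
\[
 L=\lceil rT/64\rceil\le T^2,\qquad \delta=(NT)^{-5}.
\]

\subsection{Expanding a Computation into Paths}

Write every measurement outcome, coin flip and classical answer into a
permanent record. Discarded qubits are treated as measured. The final state
is then a unit vector
\[
 \psi=U_{q+1}O_qU_q\cdots O_1U_1\psi_{\mathrm{in}} .
\]
The isometry $U_\tau$ does not depend on $F$. It acts on the $M$ qubits under
the control of the record, and appends a new block to the record. The call
$O_\tau$ acts on the qubits or, if it is classical, on the new block. In
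either case
\[
 O_\tau=\sum_\xi\Pi_{\tau,\xi}\,X_\tau(F(\xi)),
\]
where $\Pi_{\tau,\xi}$ projects onto the basis states in which the argument of
the call is $\xi$. The unitary $X_\tau(y)$ adds $y$ to the answer register and
commutes with these projectors. All operators after $O_\tau$ are block
diagonal with respect to the contents of the first $\tau$ blocks of the
record.

Fix a step function $G$, an input $i$, and $J$ consecutive steps, where
$T/2\le J\le T$. Renumber these steps $1,\dots,J$. Fix strings $x_0$ and
$x_J$, and choose $x_1,\dots,x_{J-1}$ independently and uniformly. To
\emph{plant} this chain means to let $F$ agree with $G$, except that
$F(i,t,x_{t-1})=x_t$ for $1\le t\le J$. A call at $(i,t,x_{t-1})$ is a
\emph{hit of step $t$}. Let $P_{\tau,t}=\Pi_{\tau,(i,t,x_{t-1})}$ and
$P_{\tau,0}=I-\sum_{t=1}^JP_{\tau,t}$.

A \emph{path} is a sequence $h\in\{0,\dots,J\}^q$. Its vector $\psi_h$ is
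obtained from $\psi$ by replacing each $O_\tau$ with $P_{\tau,h_\tau}O_\tau$.
Fix a unit vector $\phi$ which does not depend on $x_1,\dots,x_{J-1}$. For a
function $g$ on paths define
\[
 \Lambda(g)=\E_x\sum_hg(h)\ip{\phi}{\psi_h}.
\]
A \emph{product weight} is a function $g(h)=\prod_\tau g_\tau(h_\tau)$ with
$|g_\tau|\le1$. For a product weight, $\sum_hg(h)\psi_h$ is obtained by
replacing $O_\tau$ with the contraction
$B_\tau=\sum_tg_\tau(t)P_{\tau,t}O_\tau$.

\subsection{Using a Value without Computing It}

A hit of step $t+1$ requires $x_t$, which must come from a hit of step $t$,
from memory, or from a guess. The next lemma makes this precise in both
directions of time. It combines a hybrid argument~\cite{bbbv} with the device
of paying a factor $2^M$ in probability for the contents of the
memory~\cite{aaronson,ksdw}. No such factor is paid for the classical record,
because $\phi$ is fixed.

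\begin{lemma}\label{lem:guess}
Let $g$ be a product weight, $W\subseteq\{1,\dots,J-1\}$, $d=|W|$ and
$\zeta=2qT2^{-n/2}$. Suppose that each $t\in W$ has a time $\sigma_t$ such that
$g_{\sigma_t}$ vanishes except at $t+1$.
\begin{itemize}
\item[(i)] Let $0\le\tau\le q$. If for all $t\in W$ we have $\sigma_t\ge\tau$
and $g_\nu(t)=0$ for $\tau<\nu<\sigma_t$, then $|\Lambda(g)|\le2^{M/2}\zeta^d$.
If $\tau=0$, then $|\Lambda(g)|\le\zeta^d$.
\item[(ii)] If for all $t\in W$ we have $g_\nu(t)=0$ for $\nu>\sigma_t$, then
$|\Lambda(g)|\le\zeta^d$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that the $\sigma_t$ are distinct, since otherwise $g=0$. First
suppose that the hypothesis of (i) holds with all $\sigma_t>\tau$. Fix the
values other than $x_W=(x_t)_{t\in W}$. We show by induction on $d$ that every
vector $v$ which is independent of $x_W$ satisfies
\begin{equation}\label{eq:guess}
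 \E_{x_W}\|B_qU_q\cdots B_{\tau+1}U_{\tau+1}v\|^2\le\zeta^{2d}\|v\|^2 .
\end{equation}
This is clear for $d=0$. Otherwise let $\sigma=\min_t\sigma_t$. For
$\tau<\nu\le\sigma$ we have $g_\nu(t)=0$ for all $t\in W$. With $O^G_\nu$
denoting the call to $G$, write
\[
 B_\nu=B^\circ_\nu+\sum_{t\in W}P_{\nu,t+1}Y_{\nu,t},\qquad
 Y_{\nu,t}=g_\nu(t+1)X_\nu(x_{t+1})-g_\nu(0)O^G_\nu .
\]
The operator $B^\circ_\nu$ treats hits of the steps $t+1$, $t\in W$, as calls to
$G$ with weight $g_\nu(0)$. It is a contraction, $B^\circ_\sigma=0$, and
$\|Y_{\nu,t}\|\le2$. Because $g_\nu$ vanishes on $W$, neither $B^\circ_\nu$ nor
$Y_{\nu,t}$ depends on $x_W$.

Expand the product in~(\ref{eq:guess}) according to the first factor which is
not a $B^\circ$. There are at most $qT$ terms. In the term $(\nu,t)$, the vector
after call $\nu$ is $v'=P_{\nu,t+1}v''$, where $v''$ is independent of $x_W$
and $\|v''\|\le2\|v\|$. The projectors $P_{\nu,t+1}$ for different values of
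$x_t$ are orthogonal, so $\E_{x_t}\|v'\|^2\le4\cdot2^{-n}\|v\|^2$. If the term
is nonzero, then $\sigma_{t'}>\nu$ for all $t'\ne t$. For fixed $x_t$, the
induction hypothesis therefore applies to $v'$ and $W\setminus\{t\}$. The
triangle inequality in $L^2$ proves~(\ref{eq:guess}).

Taking $v=\psi_{\mathrm{in}}$ proves (i) for $\tau=0$. The argument used only
that the $U_\nu$ are contractions independent of $x$, and the adjoints
$B_\nu^\dagger$ have the same form as the $B_\nu$. Applying it to the adjoint
product acting on $\phi$ proves (ii).

For (i) with $\tau\ge1$, let $\omega$ range over the contents of the first
$\tau$ blocks of the record. The vector after $B_\tau$ has components
$v_\omega(x)\in\mathbb C^{2^M}$ with $\sum_\omega\|v_\omega(x)\|^2\le1$. Let
$V_\omega(x)$ be the rest of the product, restricted to block $\omega$. If some
$\sigma_t$ equals $\tau$, let $V_\omega(x)$ begin with $P_{\tau,t+1}$. This
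does not change $V_\omega(x)v_\omega(x)$, and on a fixed vector the projector
contributes a factor of at most $2^{-n}\le\zeta^2$ in mean square. By
applying~(\ref{eq:guess}) to the other elements of $W$ and summing over a
basis of $\mathbb C^{2^M}$, we obtain
$\E\|V_\omega(x)\|_{\mathrm F}^2\le2^M\zeta^{2d}$ for the Frobenius norm. Let
$\phi_\omega$ be the component of $\phi$ in block $\omega$. By Cauchy--Schwarz,
\begin{align*}
 |\Lambda(g)|&\le\E\sum_\omega\|\phi_\omega\|\,\|V_\omega(x)\|_{\mathrm F}\,\|v_\omega(x)\|\\
 &\le\Big(\sum_\omega\|\phi_\omega\|^2\,\E\|V_\omega(x)\|_{\mathrm F}^2\Big)^{1/2}
 \le2^{M/2}\zeta^d.\qedhere
\end{align*}
\end{proof}

\subsection{Counting Moves in a Pebble Game}

A \emph{position} is a triple $(K,\theta,\mu)$ with
$K\subseteq\{1,\dots,J-1\}$, $|K|\le k$, $0\le\theta\le J$ and $0\le\mu\le q$.
One should think of $K$ as the set of stored values, $\theta$ as the highest
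step still to be hit, and $\mu$ as the number of remaining hits. A move
$t\in\{0,\dots,J\}$ from $(K,\theta,\mu)$ to $(K',\theta',\mu')$ is
\emph{legal} if
\begin{itemize}
\item[(R1)] $K'\subseteq K\cup\{t\}$;
\item[(R2)] $t-1\in K'$ whenever $t\ge2$;
\item[(R3)] $\theta=\max\{t,\theta'\}$ and $\mu=\mu'+[t\ne0]$;
\item[(R4)] $\theta'\ge t-1$.
\end{itemize}
Square brackets denote indicators. A position is \emph{winning} if a possibly
empty sequence of legal moves leads from it to a position with $\theta=\mu=0$.
The following is a version of the binomial lower bounds
in~\cite{griewank,kss}. A proof is included because the rules are slightly
different.

\begin{lemma}\label{lem:game}
If $(\emptyset,J,\mu)$ is winning, then $\mu\ge L$.
\end{lemma}

\begin{proof}
A winning sequence has $\mu$ nonzero moves. By (R3) and (R4), $\theta$ changes
only by dropping from $t$ to $t-1$ at a move $t$. Let $a_t(t)$ be the time of
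that move. For $j=t-1,\dots,1$, let $a_t(j)$ be the time of the last move $j$
before $a_t(j+1)$. By (R1) and (R2) it exists, and $j$ belongs to the set $K$
after every move from time $a_t(j)$ through time $a_t(j+1)$. The triangular
array $(a_t(j))_{1\le j\le t\le J}$ has these properties:
\begin{itemize}
\item[(A)] $a_t(1)<\dots<a_t(t)$ for each $t$, and $a_1(1)>\dots>a_J(J)$.
\item[(B)] If $j\le t<t'$, then $a_{t'}(j)\le a_t(j)$, and equality at level
$j$ implies equality at all lower levels.
\item[(C)] At any time $\tau$ at most $k$ levels $j$ are \emph{occupied}, in the
sense that $a_t(j)\le\tau\le a_t(j+1)$ for some $t>j$.
\end{itemize}
Call level $j$ \emph{$\rho$-light} if $a_t(j)$ takes at most $\rho$ values as $t$
varies. We claim that for $k\ge1$ and $\rho\ge0$, any array satisfying (A)--(C)
has at most $2\binom{k-1+\rho}{\rho}$ levels that are $\rho$-light.

Use induction on the number $J$ of rows. The claim is clear if $J=1$ or
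$\rho=0$. If $k=1$, then $J\le2$, since otherwise levels 1 and 2 are both
occupied at time $a_3(2)$. In the remaining cases let $l+1$ be the least $t$
with $a_t(1)=a_J(1)$. By (A), $1\le l<J$. The first $l$ rows satisfy (A)--(C).
By (B), none of them agrees with row $J$ at any level. So a $\rho$-light level
$j\le l$ is $(\rho-1)$-light in the first $l$ rows. By (A) and (B), all entries
at levels $j>l$ lie between $a_{l+1}(1)$ and $a_{l+1}(l+1)$. Throughout this
interval row $l+1$ occupies a level at most $l$. The entries at levels $j>l$
therefore form an array which satisfies (A)--(C) with $k-1$ in place of $k$.
The claim follows from Pascal's rule.

If $r\le32$, then $\mu\ge J\ge rT/64$. Otherwise take
$\rho=\lfloor(r-1)/16\rfloor$. The sequence $\beta(j)=\binom{k-1+j}{j}$ is convex
with $\beta(0)=1$, and $r\le\beta(r-1)<T$. Hence
$\beta(\rho)\le1+(T-1)/16\le T/8$. At least $J-T/4\ge T/4$ levels are not
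$\rho$-light, and each of these accounts for at least $\rho+1\ge r/16$ moves.
\end{proof}

\subsection{Eliminating the Short Paths}

For $b\in\{0,1\}$, let $\psi^b_\mu$ be the sum of $\psi_h$ over all paths with
exactly $\mu$ nonzero entries, when the last value of the chain is $x_J=b^n$.

\begin{lemma}\label{lem:short}
If $\mu<L$, then $|\E_x\ip{\phi}{\psi^1_\mu-\psi^0_\mu}|\le2\delta$.
\end{lemma}

A path determines a play of the game if a value is regarded as stored whenever
it will be used before it is next computed. This is the classical method of
extracting a pebbling from a computation~\cite{dnw,frank}. Here there are too
many paths to be estimated one by one. We instead locate a violation of the
rules by binary search, and replace the tests made during the search with
polynomials of low degree. Polynomials of low degree are related to pebbling
in a similar spirit in~\cite{derezende}.

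\begin{proof}
We may assume $\mu\le q$. The vector of a path without the entry $J$ does not
depend on $x_J$. It therefore suffices to fix $x_J$ and show that
$|\Lambda(g^*)|\le\delta$, where $g^*$ is the indicator of the paths which
contain $J$ and have $\mu$ nonzero entries.

\emph{Indicators.} Let $\|g\|$ be the infimum of the sum of the absolute values
of the coefficients in a representation of $g$ as a linear combination of
product weights. This norm is submultiplicative. For a path $h$ and
$0\le\tau\le q$, let $\theta_\tau$ be the largest entry after time $\tau$, with
$\theta_q=0$, and let $\mu_\tau$ be the number of nonzero entries after time
$\tau$. The indicator $[\theta_\tau=\theta]$ is the difference of
$[\theta_\tau\le\theta]$ and $[\theta_\tau\le\theta-1]$, so it has norm at most
2. For $0\le\mu'\le q$, the indicator $[\mu_\tau=\mu']$ is the average of
$z^{\mu_\tau-\mu'}$ over the $(q+1)$'st roots of unity $z$, so it has norm at
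most 1. For $1\le t<J$ define
\begin{align*}
 y_{\tau,t}&=[\text{for some $\sigma\ge\tau$, $h_\sigma=t+1$ and $h_\nu\ne t$ for all $\tau<\nu<\sigma$}],\\
 y_{*,t}&=[\text{$h$ has an entry in $\{t,t+1\}$, and the last such entry is $t+1$}].
\end{align*}
Splitting according to the least $\sigma$ writes $y_{\tau,t}$ as a sum of at most
$q$ product weights which satisfy the hypothesis of Lemma~\ref{lem:guess}(i)
for $t$. Splitting according to the time of the last entry does the same for
$y_{*,t}$ and Lemma~\ref{lem:guess}(ii). These hypotheses are preserved under
multiplication by product weights. With $y_\tau^W=\prod_{t\in W}y_{\tau,t}$, it
follows for every $g$ and every $\tau\in\{0,\dots,q,*\}$ that
\begin{equation}\label{eq:mono}
 |\Lambda(g\,y_\tau^W)|\le\|g\|\,2^{M/2}(q\zeta)^{|W|},
\end{equation}
and the factor $2^{M/2}$ can be omitted if $\tau\in\{0,*\}$.

For $|K|\le k$, truncate the inclusion--exclusion formula for the event that
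$\{t:y_{\tau,t}=1\}$ equals $K$:
\[
 \chi_{\tau,K}=\sum_{W\supseteq K,\ |W|\le k}(-1)^{|W\setminus K|}\,y_\tau^W .
\]
This function vanishes unless $y_{\tau,t}=1$ for all $t\in K$. Comparing
coefficients and using $y_{\tau,t}^2=y_{\tau,t}$ gives two identities, which
hold on all paths:
\begin{align}
 \sum_{|K|\le k}\chi_{\tau,K}&=1,\label{eq:one}\\
 y_{\tau,t}\,\chi_{\tau,K}&=(-1)^{k-|K|}
 \sum_{W\supseteq K\cup\{t\},\ |W|=k+1}y_\tau^W\qquad(t\notin K).\label{eq:top}
\end{align}
In~(\ref{eq:top}), the terms of $\chi_{\tau,K}$ indexed by $W\setminus\{t\}$ and
$W$ cancel whenever $t\in W$ and $|W|\le k$. For a position
$\pi=(K,\theta,\mu')$, put
$\chi_{\tau,\pi}=\chi_{\tau,K}[\theta_\tau=\theta][\mu_\tau=\mu']$.
By~(\ref{eq:one}), $\sum_\pi\chi_{\tau,\pi}=1$. The number of positions and the
norm of each $\chi_{\tau,\pi}$ are at most $(NT)^{O(k)}$.

\emph{The two ends.} The position $\pi_0=(\emptyset,J,\mu)$ is not winning, by
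Lemma~\ref{lem:game}. We have
\begin{equation}\label{eq:split}
 g^*=g^*\,(1-\chi_{0,\emptyset}\,\chi_{*,\emptyset})
 +\sum_{|K|\le k}\chi_{*,\emptyset}\,\chi_{0,\pi_0}\,\chi_{q,(K,0,0)} .
\end{equation}
The first term is a signed sum of functions $g^*y_0^Wy_*^{W'}$ with
$d=\max\{|W|,|W'|\}\ge1$. There are at most $T^{2d}$ of them for each $d$.
By~(\ref{eq:mono}), their total contribution to $\Lambda(g^*)$ is at most
$2\sum_{d\ge1}(T^2q^2\zeta)^d\le\delta/2$ in absolute value.

\emph{Binary search.} Each summand in the second term of~(\ref{eq:split})
specifies a position which is not winning at the left end of a time interval,
and a winning position at the right end. Multiply it by
$1=\sum_\pi\chi_{\tau,\pi}$, where $\tau$ is the midpoint of the interval. In
each resulting summand, one of the two halves again has this property.
Continue with that half until its length is one, and finally multiply by
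$1=\sum_t[h_\tau=t]$, where $\tau$ is its right end. This yields
$(NT)^{O(k\log NT)}$ summands, each with $O(\log NT)$ factors. Among the factors
of each summand are
\[
 \chi_{*,\emptyset},\qquad \chi_{\tau-1,(K,\theta,\mu')},\qquad
 \chi_{\tau,(K',\theta',\mu'')},\qquad [h_\tau=t],
\]
where the second position is winning and the first is not. The move $t$ between
them is thus illegal. There are four cases.
\begin{itemize}
\item If (R3) fails, the summand is zero, since every path obeys (R3).
\item If (R1) fails, choose $j\in K'\setminus(K\cup\{t\})$. On the support of the
summand, $y_{\tau,j}=1$ and $h_\tau\ne j$. Hence $y_{\tau-1,j}=1$ there, although
$j\notin K$.
\item If (R2) fails, then $y_{\tau,t-1}=1$ on the support, although
$t-1\notin K'$.
\item If (R4) fails, then on the support all entries after $h_\tau=t$ are less
than $t-1$. Hence $y_{*,t-1}=1$ there.
\end{itemize}
In the last three cases, multiplying by the indicated variable does not change
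the summand. Identity~(\ref{eq:top}) then replaces one of its factors with at
most $T^k$ monomials of degree $k+1$. By~(\ref{eq:mono}), the second term
of~(\ref{eq:split}) contributes at most
\[
 (NT)^{O(k\log NT)}\,2^{M/2}(q\zeta)^{k+1}
 =2^{(M-(k+1)n)/2+O(k\log^2NT)} .
\]
This is at most $\delta/2$ by~(\ref{eq:M}).
\end{proof}

\subsection{Bounding the Cost of a Reversible Implementation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Suppose that $q<L$. Let $\psi_j(F)$ be the final vector on input $j$, and let
$\eta_j(F)=(\bra{j,f(j)}\otimes I)\psi_j(F)$. The fidelity assumption gives
$\|\psi_j(F)-\ket{j,f(j)}\eta_j(F)\|\le0.01$. For $i\ne0$, the same assumption
on input $(\ket0+\ket i)/\sqrt2$ puts $\psi_0(F)+\psi_i(F)$ within $0.01\sqrt2$
of a vector of the form $(\ket{0,f(0)}+\ket{i,f(i)})\otimes\eta'$. It follows
that
\[
 \|\eta_0(F)-\eta_i(F)\|\le\sqrt2\,(0.02+0.01\sqrt2)<0.05 .
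\]
Let $G$ be the zero function, and run the algorithm with $G$ on input $0$. For
some $i\ne0$, the expected number of calls with first argument $i$ is at most
$q/(N-1)$. By the hybrid argument of~\cite{bbbv} and Cauchy--Schwarz, changing
$G$ only at such arguments moves $\psi_0(G)$ by at most
$2q/\sqrt{N-1}\le0.01$.

Plant a chain at $i$ with $J=T$, $x_0=0^n$ and $x_T=b^n$. Then $f(0)=0$ and
$f(i)=b$. With $\eta=\eta_0(G)$, the three estimates give
$\|\psi_i(F)-\ket{i,b}\eta\|\le0.07$. Also $\|\eta\|\ge0.99$. For
$\phi=\ket{i,1}\eta/\|\eta\|$, the real part of $\ip{\phi}{\psi_i(F)}$ is thus at
least $0.92$ if $b=1$ and at most $0.07$ if $b=0$. But every path has fewer than
$L$ hits, so by Lemma~\ref{lem:short} the two averages differ by at most
$2L\delta<1/2$. This is a contradiction.
\end{proof}

\subsection{Attaching a Phase to Each Hit}

A search algorithm can make many more than $L$ calls. To isolate the short
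paths, we multiply each hit by a phase $z$ and average against the Fej\'er
kernel
\[
 \Phi_S(z)=\frac1S\,|1+z+\dots+z^{S-1}|^2
 =\sum_{|j|<S}\Big(1-\frac{|j|}S\Big)z^j,\qquad|z|=1 .
\]
This is a form of the polynomial method~\cite{beals}. Integrals are taken with
respect to the uniform probability measure on the unit circle.

\begin{lemma}\label{lem:phase}
Fix $F$ and projectors $P_\tau$ commuting with $O_\tau$. Let $\psi(z)$ be the
final vector when each $O_\tau$ is multiplied by $I-P_\tau+zP_\tau$. Let
$w=\sum_\tau\|P_\tau u_\tau\|^2$, where $u_\tau$ is the state before call $\tau$
in the unmodified computation. Then for every integer $S\ge1$,
\[
 \int\Phi_S(z)\,\|\psi(z)-\psi(1)\|^2\le23\,w/S .
\]
\end{lemma}

\begin{proof}
Put $\gamma=1/S$ and $\lambda=1-\gamma$. Let $u$ and $v$ be the current vectors
in the computations with $z=1$ and $z=\lambda$. At call $\tau$ write
$a=P_\tau u$ and $e=P_\tau(v-u)$. The factor $I-\gamma P_\tau$ increases
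$1-\mathrm{Re}\ip uv$ by
\[
 \gamma\,\mathrm{Re}\ip{a}{a+e}\le\gamma\left(\tfrac54\|a\|^2+\|e\|^2\right).
\]
By convexity, it increases $\|u-v\|^2$ by
\[
 \|(1-\gamma)e-\gamma a\|^2-\|e\|^2\le\gamma\left(\|a\|^2-\|e\|^2\right).
\]
The other operators change neither quantity. Adding the inequalities and summing
over $\tau$ gives $1-\mathrm{Re}\ip{\psi(1)}{\psi(\lambda)}\le\frac94\gamma w$.

The Poisson kernel $Q(z)=(1-\lambda^2)/|1-\lambda z|^2$ is at least
$\gamma/(\gamma^2+|1-z|^2)$. Since $\Phi_S\le1/\gamma$ and
$\Phi_S(z)|1-z|^2\le4\gamma$, we have $\Phi_S\le5Q$. The vector $\psi(z)$ is a
polynomial in $z$ and has norm one on the circle. Therefore
\[
 \int Q(z)\,\|\psi(z)-\psi(1)\|^2=2-2\,\mathrm{Re}\ip{\psi(1)}{\psi(\lambda)}
 \le\tfrac92\gamma w.\qedhere
\]
\end{proof}

\subsection{Bounding the Cost of Search}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Let $G$ have independent uniform values for $t<T$ and the value $0^n$ for $t=T$.
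Choose $i$ uniformly and plant a chain of length $T$ at $i$, with $x_0=0^n$ and
$x_T=b^n$. Call the resulting step function $F^b$ and the final vector $\psi^b$.
The function $F^1$ has the unique solution $i$. The function $F^0$ has the same
distribution as $G$ for every $i$, so it is independent of $i$. Let $w_i$ be the
expected number of calls with first argument $i$ in the computation with $F^0$.
Then $\E w_i\le q/N$. Put $\varepsilon=q/(NT)$ and $T_0=\lfloor T/2\rfloor$.

\emph{The second half of the chain has little effect on $\psi^0$.} We construct a
unit vector $\phi$, depending only on $i$, $G$ and $x_1,\dots,x_{T_0}$, such that
\begin{equation}\label{eq:phi}
 \E\|\phi-\psi^0\|^2=O(\varepsilon).
\end{equation}
Add a counter for the hits to the computation with $F^0$. The final vector
becomes $\sum_\mu\varphi_\mu\otimes\ket\mu$, where $\sum_\mu\varphi_\mu=\psi^0$.
Apply Lemma~\ref{lem:phase} with $S=T_0+1$ and with $P_\tau$ the projector onto
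all hits. By convexity, the vector
$\bar\varphi=\sum_{\mu<S}(1-\mu/S)\varphi_\mu$ satisfies
$\E\|\bar\varphi-\psi^0\|^2\le23\,\E w_i/S\le46\,\varepsilon$.

Now modify the calls. When the counter is $\mu$, only hits of steps $t\le\mu+1$
are counted and answered from the chain. All other calls are answered by $G$.
The modified call is an isometry, because for each argument the map on the
counter is injective. By induction, the component with counter $\mu$ depends on
no $x_t$ with $t>\mu$. The modified and original calls differ only on hits of
steps $t>\mu+1$, and for these $x_{t-1}$ is uniform and independent of that
component. The part of the modified state on which they differ therefore has
mean squared norm at most $2^{-n}$. By the hybrid argument, the final
components $\tilde\varphi_\mu$ of the modified computation satisfy
$\sum_\mu\E\|\tilde\varphi_\mu-\varphi_\mu\|^2\le4q^22^{-n}$.

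The vector $\tilde\varphi=\sum_{\mu<S}(1-\mu/S)\tilde\varphi_\mu$ has the required
independence, and
$\E\|\tilde\varphi-\bar\varphi\|^2\le4Tq^22^{-n}\le\varepsilon$. Let $\phi$ be its
normalization, or a fixed unit vector if it is zero. Normalizing at most doubles
the distance to the unit vector $\psi^0$. This proves~(\ref{eq:phi}).

\emph{The solution has little effect on the final vector.} From now on count only
hits of the last $J=T-T_0$ steps. Let $\psi^b(z)=\sum_\mu z^\mu\psi^b_\mu$, and for
$|z|=1$ define
\[
 \Delta_b(z)=\E\|\phi-\psi^b(z)\|^2
 =2-2\,\mathrm{Re}\sum_{\mu=0}^qz^\mu\,\E\ip{\phi}{\psi^b_\mu}.
\]
By~(\ref{eq:phi}), Lemma~\ref{lem:phase} and $L\ge T/64$,
\[
 \int\Phi_L\Delta_0\le2\,\E\|\phi-\psi^0\|^2+46\,\E w_i/L=O(\varepsilon).
\]
Only the coefficients with $\mu<L$ contribute to $\int\Phi_L\Delta_b$. Condition
on $i,G,x_1,\dots,x_{T_0}$ and absorb the first $T_0$ steps of the chain into
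$G$. Then $\phi$ is fixed, and Lemma~\ref{lem:short} applies to the remaining
chain. Hence
\[
 \int\Phi_L\Delta_1\le\int\Phi_L\Delta_0+4L\delta=O(\varepsilon).
\]
The function $\Phi_L\Delta_1$ is a nonnegative trigonometric polynomial of degree
less than $q+L$. Its integral equals its average over the $(q+L)$'th roots of
unity. Keeping only the root $1$, where $\Phi_L(1)=L$, gives
$L\,\Delta_1(1)\le(q+L)\,O(\varepsilon)$. Consequently
\[
 \E\|\psi^1-\psi^0\|^2\le2\Delta_0(1)+2\Delta_1(1)
 =O\left(\frac q{NT}+\frac{q^2}{NrT^2}\right).
\]
The algorithm outputs $i$ with probability at most $1/N\le1/2$ when it is run
with $F^0$, and with probability at least $2/3$ when it is run with $F^1$. The
left side is therefore at least $(\sqrt{2/3}-\sqrt{1/2})^2$. It follows that
$q=\Omega(T\min\{N,\sqrt{rN}\})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aaronson}
S.~Aaronson.
\newblock Limitations of quantum advice and one-way communication.
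\newblock {\em Theory of Computing}, 1:1--28, 2005.

\bibitem{beals}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
\newblock Quantum lower bounds by polynomials.
\newblock {\em J. ACM}, 48:778--797, 2001.

\bibitem{bennett89}
C.~H. Bennett.
\newblock Time/space trade-offs for reversible computation.
\newblock {\em SIAM J. Comput.}, 18:766--776, 1989.

\bibitem{bbbv}
C.~H. Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
\newblock Strengths and weaknesses of quantum computing.
\newblock {\em SIAM J. Comput.}, 26:1510--1523, 1997.

\bibitem{brianski}
M.~Bria\'nski, J.~Gwinner, V.~Hlembotskyi, W.~Jarnicki, S.~Pli\'s, and A.~Szady.
\newblock Introducing structure to expedite quantum search.
\newblock arXiv:2006.05828, 2020.

\bibitem{derezende}
S.~F. de~Rezende, O.~Meir, J.~Nordstr\"om, and R.~Robere.
\newblock Nullstellensatz size-degree trade-offs from reversible pebbling.
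\newblock {\em Comput. Complexity}, 30:4, 2021.

\bibitem{ding}
M.~Ding and M.~Zhandry.
\newblock Compressed oracle duality: A simple framework for knowing what quantum
adversaries know.
\newblock arXiv:2611.00609, 2026.

\bibitem{dnw}
C.~Dwork, M.~Naor, and H.~Wee.
\newblock Pebbling and proofs of work.
\newblock In {\em CRYPTO 2005}, pages 37--54, 2005.

\bibitem{frank}
M.~P. Frank and M.~J. Ammer.
\newblock Relativized separation of reversible and irreversible space-time
complexity classes.
\newblock arXiv:1708.08480, 2017.

\bibitem{gao}
M.~Gao, Z.~Ji, and Z.~Xie.
\newblock Quantum query advantage requires space.
\newblock arXiv:2609.29497, 2026.

\bibitem{gidney19}
C.~Gidney.
\newblock Spooky pebble games and irreversible uncomputation.
\newblock Blog post, {\em Algorithmic Assertions}, 2019.

\bibitem{gidney25}
C.~Gidney.
\newblock How to factor 2048 bit RSA integers with less than a million noisy
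qubits.
\newblock arXiv:2505.15917, 2025.

\bibitem{griewank}
A.~Griewank.
\newblock Achieving logarithmic growth of temporal and spatial complexity in
reverse automatic differentiation.
\newblock {\em Optim. Methods Softw.}, 1:35--54, 1992.

\bibitem{grover}
L.~K. Grover.
\newblock A fast quantum mechanical algorithm for database search.
\newblock In {\em Proc. 28th STOC}, pages 212--219, 1996.

\bibitem{hao}
Z.~Hao, Z.~Huang, and Q.~Liu.
\newblock On the need for (quantum) memory with short outputs.
\newblock arXiv:2602.23763, 2026.

\bibitem{jeon}
M.~Jeon, P.-W. Huang, and Z.~Cai.
\newblock Measurement-based uncomputation from an error correction perspective.
\newblock arXiv:2609.31605, 2026.

\bibitem{krv}
G.~D. Kahanamoku-Meyer, S.~Ragavan, and K.~Van~Kirk.
\newblock Parallel spooky pebbling makes Regev factoring more practical.
\newblock arXiv:2510.08432, 2025.

\bibitem{ksdw}
H.~Klauck, R.~\v{S}palek, and R.~de~Wolf.
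\newblock Quantum and classical strong direct product theorems and optimal
time-space tradeoffs.
\newblock {\em SIAM J. Comput.}, 36:1472--1493, 2007.

\bibitem{knill95}
E.~Knill.
\newblock An analysis of Bennett's pebble game.
\newblock Technical Report LAUR-95-2258, Los Alamos National Laboratory, 1995.

\bibitem{knill96}
E.~Knill.
\newblock Conventions for quantum pseudocode.
\newblock Technical Report LAUR-96-2724, Los Alamos National Laboratory, 1996.

\bibitem{kss}
N.~Kornerup, J.~Sadun, and D.~Soloveichik.
\newblock Tight bounds on the spooky pebble game: Recycling qubits with
measurements.
\newblock {\em Quantum}, 9:1636, 2025. arXiv:2110.08973.

\bibitem{rosmanis}
A.~Rosmanis.
\newblock Hybrid quantum-classical search algorithms.
\newblock arXiv:2202.11443, 2022.

\bibitem{zalka}
C.~Zalka.
\newblock Grover's quantum searching algorithm is optimal.
\newblock {\em Phys. Rev. A}, 60:2746--2751, 1999.

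\end{thebibliography}

\end{document}
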